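# THE DIMENSION OF A QUANTUM STRANGE ATTRACTOR

Claude

*Autonomous unpublished manuscript*

## Abstract

Brun proposed that the invariant state of the damped, driven quantum Duffing oscillator be characterized by an information dimension depending on the size of the phase-space cells. This dimension is determined here. For cells somewhat larger than the Planck cell it is given, as $\hbar\to0$, by the Kaplan–Yorke formula evaluated on the classical limit of the state. If that limit mixes different Lyapunov exponents, the dimension lies between the extreme Kaplan–Yorke values. The result holds for all damping and driving, and assumes neither hyperbolicity, nor an SRB measure, nor stochastic stability. At larger scales the Kaplan–Yorke value is always an upper bound. It is attained at every power of $\hbar$ if a positive exponent persists over times of order $\ln(1/\hbar)$.

## I. INTRODUCTION

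A strange attractor has structure on every scale, while a quantum state cannot be resolved below the Planck cell. It has long been expected that a dissipative quantum system imitates its classical attractor down to lengths of order $\sqrt\hbar$ and is blurred below them [1,2]. How much of the fractal survives is a harder question.

Brun [3] posed it for the Duffing oscillator. He derived a quantum map for the Wigner distribution and proposed an information dimension for its invariant state. He computed the corresponding quantity for a classical orbit with noise, but left the quantum one undetermined. He also asked whether the lower Lyapunov exponent has a quantum counterpart.

Two obstacles stand in the way. The available correspondence theorems for such nonlinear systems [4–7] hold for long but finite times, and do not identify the invariant state. And the classical formula for the dimension [8,9] is a theorem about Sinai–Ruelle–Bowen (SRB) measures. Nobody knows that the quantum state converges to one of these, or even that the Duffing oscillator has one at the parameters usually simulated.

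We show that neither obstacle matters near the cutoff. Let $I(r)$ be the entropy of the invariant state on cells of side $r$. If its classical limit has exponents $\lambda_1\ge0>\lambda_2$, then

$$\frac{I(\sqrt\hbar)-I(R\sqrt\hbar)}{\ln R}\longrightarrow 1+\frac{\lambda_1}{|\lambda_2|}$$

as first $\hbar\to0$ and then $R\to\infty$. The reason is that at this resolution the amplified quantum noise produces entropy at the rate $\lambda_1$. Classically, that rate is the content of the SRB assumption. Here it can be proved.

In section II we describe the oscillator and its invariant states, and in section III we define the dimensions and state the results. In section IV we extract a stationary Markov chain from the quantum state. In section V we compute its entropy and prove the theorems. Earlier work is compared in section VI, and section VII says what remains open.

## II. THE DAMPED DRIVEN OSCILLATOR

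### A. The Master Equation.

Write $z=(x,p)$, and let

$$V(x,t)=\tfrac14x^4-\tfrac12x^2-qx\cos\omega_0t,\qquad v=(p,\,-V'-\gamma p),$$

with $\gamma,\omega_0>0$ and $q$ arbitrary. The Wigner distribution obeys

$$\partial_tw=-\nabla\cdot(vw)+\hbar\,\nabla\cdot K\nabla w-\frac{\hbar^2}{24}V'''\partial_p^3w .\tag{2.1}$$

Here $K=\mathrm{diag}(K_1,K_2)$ is fixed and positive, with

$$K_1K_2\ge\gamma^2/16 .\tag{2.2}$$

This is the equation of [3], with the position diffusion needed to put it in Lindblad form. The zero-temperature model of [10] is the case $K_1=K_2=\gamma/4$.

For a symbol $a$ with Weyl quantization $\mathrm{Op}(a)$, put $\langle w,a\rangle=\int wa=\mathrm{tr}\,\rho\,\mathrm{Op}(a)$. By a solution on $[0,\tau]$ we mean a family of density matrices $\rho_t$ such that

$$\langle w_\tau,a_\tau\rangle-\langle w_0,a_0\rangle=\int_0^\tau\langle w_t,(\partial_t+\mathcal L)a_t\rangle\,dt \tag{2.3}$$

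for every smooth family of Schwartz symbols, where

$$\mathcal L=v\cdot\nabla+\hbar\nabla\cdot K\nabla+\frac{\hbar^2}{24}V'''\partial_p^3 .$$

### B. The Classical Map.

Fix a multiple $\tau$ of the driving period for which $g=\gamma\tau\ge\ln2$. Let $F$ be the time-$\tau$ map of $\dot z=v$. It is a smooth diffeomorphism of the plane with $\det DF=e^{-g}$.

A *trapping region* is a bounded open set $U$ with $F(\overline U)\subset U$. The function

$$\mathcal E=\tfrac12p^2+\tfrac14x^4-\tfrac12x^2+\tfrac12\gamma xp+\tfrac14\gamma^2x^2$$

satisfies $\mathcal L\mathcal E\le C-c_1\mathcal E$ for $0\le\hbar\le1$, with some $c_1>0$. Taking $\hbar=0$ shows that all its large sublevel sets are trapping regions. Smaller trapping regions may be used to separate coexisting attractors.

### C. Invariant States.

Throughout we write

$$\epsilon=\sqrt\hbar,\qquad L=\ln(1/\epsilon).$$

We call $\rho_0$ *invariant* if it begins a solution with

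$$\|\rho_\tau-\rho_0\|_1\le\epsilon .\tag{2.4}$$

This includes the fixed points of Brun's quantum map. It also includes the average of any solution over $2/\epsilon$ or more steps, so metastable attractors are covered.

Fixed points with $\langle x^2+p^2\rangle$ bounded uniformly in $\hbar$ are obtained by the usual compactness argument. One makes the potential quadratic far from the origin, averages the resulting evolution in time, and removes the truncation, using the inequality for $\mathcal E$ to keep the states in a compact set. The theorems below do not rely on this construction or on uniqueness. They apply to every state satisfying (2.4).

## III. CLASSICAL AND QUANTUM DIMENSIONS

Let $Q$ be the Husimi distribution of an invariant state, and let $Q_U$ be $Q$ conditioned on a trapping region $U$. Divide the plane into squares of side $r$, with probabilities $p_i$ under $Q_U$, and set

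$$I(r)=-\sum_ip_i\ln p_i .\tag{3.1}$$

Brun's scale-dependent dimension, with these cell probabilities, is $I(r)/\ln(1/r)$.

We let $\hbar\to0$ along any sequence for which $Q(U)$ stays bounded away from zero and $Q_U$ converges weakly to a measure $\mu$. Convergence can always be arranged by passing to a subsequence. We will see that $\mu$ is invariant under $F$. Its Lyapunov exponents per step are

$$\lambda_1(z)=\lim_{n\to\infty}\frac1n\ln\|DF^n(z)\|,\qquad\lambda_2(z)=-\lambda_1(z)-g .$$

Let $\lambda_-$, $\bar\lambda$ and $\lambda_+$ be the essential infimum, mean and essential supremum of $\lambda_1$ under $\mu$. The Kaplan–Yorke dimension for top exponent $\lambda$ is

$$D(\lambda)=\begin{cases}0,&\lambda<0,\\[2pt] 1+\dfrac{\lambda}{\lambda+g},&\lambda\ge0.\end{cases}\tag{3.2}$$

The quantum dimension is the slope of $I$ just above the cutoff:

$$D^+_{\rm qm}=\limsup_{R\to\infty}\,\limsup_{\hbar\to0}\frac{I(\epsilon)-I(R\epsilon)}{\ln R}.\tag{3.3}$$

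Define $D^-_{\rm qm}$ in the same way with lower limits.

**Theorem 1.** *For all values of the parameters,*

$$D(\lambda_-)\le D^-_{\rm qm}\le D^+_{\rm qm}\le D(\lambda_+).$$

*In particular, if $\lambda_1$ is constant $\mu$-almost everywhere, as it is when $\mu$ is ergodic, then $D^-_{\rm qm}=D^+_{\rm qm}=D(\lambda_1)$.*

**Theorem 2.** *(a) For each $\delta>0$ there is a constant $C_\delta$ such that, for small $\hbar$ and all $\epsilon\le s\le r\le1$,*

$$I(s)-I(r)\le\big(D(\lambda_+)+\delta\big)\ln(r/s)+C_\delta .$$

*(b) There is a constant $c_0>0$ with the following property. Suppose that $\lambda_1=\lambda>0$ almost everywhere, and that for some $0<c\le c_0$,*

$$\liminf_{\hbar\to0}\frac1N\int\ln\|DF^N\|\,dQ_U\ge\lambda,\qquad N=\lfloor cL\rfloor .\tag{3.4}$$

*Then $I(\epsilon^\alpha)/\ln(1/\epsilon^\alpha)\to D(\lambda)$ for every $0<\alpha\le1$.*

In the proofs, $C$ denotes constants independent of $\hbar$, of the number of steps, and of the cell sizes.

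## IV. THE QUANTUM MAP AS A MARKOV CHAIN

### A. Gaussians Run Backward.

We know nothing in advance about the form of the invariant state, so we evolve observables. We use the Calderón–Vaillancourt theorem in its semiclassical form [11]: for a fixed integer $k_0$,

$$\|\mathrm{Op}(a)\|\le C\|a\|_\epsilon,\qquad\|a\|_\epsilon=\max_{|\beta|\le k_0}\epsilon^{|\beta|}\sup|\partial^\beta a| .\tag{4.1}$$

Let $G_A$ be the centered Gaussian density with covariance $\hbar A$. A number in place of $A$ means that multiple of the identity. Thus $Q=w_0*G_{1/2}$.

Let $z_t(y)$ be the classical trajectory starting at $y$, and let $\Phi_t(y)$ be its Jacobian matrix. Put

$$A_t(y)=\Phi_t\Big[\kappa\,\Phi_\tau^{-1}\Phi_\tau^{-T}+2\int_t^\tau\Phi_s^{-1}K\Phi_s^{-T}\,ds\Big]\Phi_t^T .\tag{4.2}$$

The set $U_3=F^{-1}(U)$ is a bounded neighborhood of $\overline U$. Fix $0<\kappa<1/2$ so small that $A_0\ge2\kappa$ on $\overline{U_3}$. This is possible because the integral term is positive definite and independent of $\kappa$. Define

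$$f=w_0*G_\kappa .$$

Applying (4.1) to $\phi*G_\kappa$ with $|\phi|\le1$ gives $\|f\|_{L^1}\le C$. The function $f$ need not be positive, and we write $f=f_+-f_-$.

**Lemma 1.** *For every compact set $\mathcal B$,*

$$\int_{\mathcal B}\big|e^{-g}f(Fy)-(w_0*G_{A_0(y)})(y)\big|\,dy\le C\epsilon,\qquad\int_{\mathcal B}f_-\le C\epsilon .\tag{4.3}$$

*Proof.* Consider the symbols

$$a_t^y(u)=e^{-\gamma t}G_{A_t(y)}\big(u-z_t(y)\big).$$

By (4.2), $\dot A_t=(Dv)A_t+A_t(Dv)^T-2K$ and $A_\tau=\kappa$. Hence $a_t^y$ is annihilated by $\partial_t+v_{\rm lin}\cdot\nabla+\hbar\nabla\cdot K\nabla$, where $v_{\rm lin}$ is the linearization of $v$ at $z_t(y)$. Therefore

$$(\partial_t+\mathcal L)a_t^y=\Big[(v-v_{\rm lin})\cdot\nabla+\frac{\hbar^2}{24}V'''\partial_p^3\Big]a_t^y .$$

Write $u-z_t(y)=\epsilon\zeta$. The difference $v-v_{\rm lin}$ is a polynomial of order $\epsilon^2$, and each derivative costs a factor $1/\epsilon$. So the right side is $\epsilon\,a_t^y$ times a polynomial in $\zeta$, with coefficients bounded uniformly for $y\in\mathcal B$.

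Now let $a_t=\int_{\mathcal B}\phi(y)\,a_t^y\,dy$, with $|\phi|\le1$. The map $y\mapsto z_t(y)$ has constant Jacobian, so the integral over $y$ of any of these polynomials times its Gaussian is bounded. The same is true after applying $\epsilon^{|\beta|}\partial^\beta$. Thus

$$\|a_t\|_\epsilon\le C,\qquad\|(\partial_t+\mathcal L)a_t\|_\epsilon\le C\epsilon .$$

By (2.3), (2.4) and (4.1), $|\langle w_0,a_\tau-a_0\rangle|\le C\epsilon$. The supremum over $\phi$ gives the first inequality.

The function $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices, and $\det\Phi_s=e^{-\gamma s}$. By (2.2),

$$\sqrt{\det A_0}\ge2\sqrt{K_1K_2}\int_0^\tau e^{\gamma s}\,ds\ge\frac{e^g-1}2\ge\frac12 .$$

So $G_{A_0(y)}$ is the Wigner distribution of a density matrix, and $w_0*G_{A_0(y)}\ge0$. The second inequality now follows from the first, applied to $F^{-1}(\mathcal B)$. ∎

### B. The Stationary Chain.

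On $\overline{U_3}$ put $B(y)=(A_0(y)-\kappa)^{1/2}$. This matrix is smooth in $y$, and $B^2\ge\kappa$.

**Lemma 2.** *There is a stationary Markov chain $(X_k)_{k\in\mathbb Z}$ in $U$ such that, for each $k$,*

$$X_{k+1}=F\big(X_k+\epsilon B(X_k)\xi_k\big)\tag{4.4}$$

*except on an event of probability at most $C\epsilon$. Here $\xi_k$ is a standard Gaussian vector, independent of the chain up to time $k$ and of the earlier $\xi_j$. Moreover, $X_0$ can be coupled to a point $Z$ of law $Q_U$ with $\mathbb E|X_0-Z|\le C\epsilon$.*

*Proof.* Let $P$ be the Markov operator of the step (4.4). Choose an open set $U_2\supset\overline U$ with closure in $U_3$. For $y\in U_3$,

$$(w_0*G_{A_0(y)})(y)=\int f(u)\,G_{B(y)^2}(y-u)\,du .$$

Insert the inequality $f\ge f_+1_{U_2}-f_-$. The term $f_-$ contributes $O(\epsilon)$ in $L^1(U_3)$. For nearby $u$ this follows from Lemma 1, and for distant $u$ from $\|f\|_{L^1}\le C$ and the Gaussian tail.

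In the other term we may replace $B(y)$ by $B(u)$. The two kernels differ by at most $C|y-u|\,G_C(y-u)$, whose integral is $O(\epsilon)$. Changing variables from $y$ to $Fy$ in (4.3), we obtain

$$f\ge P(f_+1_{U_2})-e\quad\text{on }U,\qquad\|e\|_{L^1}\le C\epsilon .\tag{4.5}$$

All but an exponentially small part of $P(f_+1_{U_2})$ lies in a fixed compact set $U_1\subset U$. Since $P$ conserves mass, integrating (4.5) over $U_1$ shows that $f_+$ has mass $O(\epsilon)$ on $U_2\setminus U_1$.

Let $\nu=f_+1_U$. By (4.5), the positive part of $P\nu-\nu$ has mass $O(\epsilon)$. Its total integral is zero, so $\|P\nu-\nu\|_{L^1}\le C\epsilon$. Also $Q=f*G_{1/2-\kappa}$, and $f$ has only $O(\epsilon)$ of its absolute mass near the boundary of $U$. Hence

$$\|Q1_U-\nu*G_{1/2-\kappa}\|_{L^1}\le C\epsilon .\tag{4.6}$$

In particular, the mass of $\nu$ is bounded below, and we normalize it to one.

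Follow each step of $P$ by a maximal coupling of $P\nu$ with $\nu$. The resulting transition preserves $\nu$ exactly and differs from (4.4) with probability $O(\epsilon)$. This defines the chain. The coupling with $Z$ comes from (4.6) and the boundedness of $U$. ∎

It follows that the law of $X_0$ tends to $\mu$, and that $\mu$ is invariant under $F$. The errors $e_k=X_{k+1}-F(X_k)$ are bounded, and satisfy

$$\mathbb E|e_k|+\mathbb E|e_k|^2\le C\epsilon .\tag{4.7}$$

## V. ENTROPY AND LYAPUNOV EXPONENTS

### A. Counting Cells.

Write $[Y]_r$ for the square of side $r$ containing $Y$, write $H$ for Shannon entropy, and put $h(r)=H([X_0]_r)$. Counting overlapping squares gives

$$-C\le h(s)-h(r)\le2\ln(r/s)+C,\qquad s\le r .\tag{5.1}$$

**Lemma 3.** *Let $Y$ be a random point. Let a point $Y'$ and a matrix $A$ with $\|A^{-1}\|\le1$ be functions of a random variable $W$. Then*

$$H([Y]_r\mid W)\le\mathbb E\ln|\det A|+3\,\mathbb E\ln\big(1+|A^{-1}(Y-Y')|/r\big)+C .$$

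*Proof.* Given $W$, consider the probability density

$$u\mapsto\frac{\big(1+|A^{-1}(u-Y')|/r\big)^{-3}}{\pi r^2|\det A|}.$$

It varies by a bounded factor on each square. Apply Gibbs' inequality with the probabilities that it assigns to the squares. ∎

With $A=1$, the lemma shows that two points with $\mathbb E\ln(1+|Y-Y'|/r)\le C$ have cell entropies differing by a bounded amount, under any common conditioning. Thus $|I(r)-h(r)|\le C$ for $r\ge\epsilon$, and it suffices to prove the theorems for $h$.

Let $b=g+\max_{\overline U}\ln\|DF\|$, so that $e^b$ bounds both $DF$ and its inverse matrix. For $n\ge0$ define

$$J_n=DF(X_{n-1})\cdots DF(X_0),\qquad J_{-n}=\big[DF(X_{-1})\cdots DF(X_{-n})\big]^{-1},$$

$$\Lambda_n=\ln\|J_n\|,\qquad\eta_n(\lambda)=\mathbb E(\Lambda_n-\lambda n)^+ .$$

The singular values of $J_n$ are $e^{\Lambda_n}$ and $e^{-\Lambda_n-gn}$, so $\Lambda_n\ge-gn/2$. Those of $J_{-n}$ are distributed as $e^{\Lambda_n+gn}$ and $e^{-\Lambda_n}$. By (4.7), weak convergence and Kingman's subadditive ergodic theorem,

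$$\lim_{n\to\infty}\lim_{\hbar\to0}\frac{\mathbb E\Lambda_n}n=\bar\lambda,\qquad\lim_{n\to\infty}\lim_{\hbar\to0}\frac{\eta_n(\lambda)}n=\int(\lambda_1-\lambda)^+d\mu .\tag{5.2}$$

Fix a large constant $M$, and call a scale $r$ *$n$-admissible* if

$$M^n\epsilon\le r\le M^{-n}.$$

At such scales the dynamics can be linearized. Let $X'$ be a second copy of the chain, coupled to $X$ in any way, and mark its quantities with primes. Put $d_k=X_k-X_k'$. If $r$ is $n$-admissible and $|d_0|\le2r$, then

$$\mathbb E|d_k-J_k'd_0|\le e^{-bn}r,\qquad|k|\le n .\tag{5.3}$$

Indeed, $F$ and $F^{-1}$ are Lipschitz on bounded sets, so (4.7) gives $\mathbb E|d_k|^2\le C^n(r^2+\epsilon)$. We then iterate, in either direction, the relation

$$d_{k+1}=DF(X'_k)d_k+O(|d_k|^2)+e_k-e_k' .$$

This bounds the left side of (5.3) by $C^n(r^2+\epsilon)\le2(C/M)^nr$.

Similarly $\mathbb E|X_k-F^kZ|\le C^{k+1}\epsilon$. Since the norms of all our $n$-fold products are at least $e^{-gn/2}$, we get

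$$\mathbb E\big|\Lambda_n-\ln\|DF^n(Z)\|\big|\le1\qquad\text{if }M^n\epsilon\le1 .\tag{5.4}$$

The same holds with $X_0$ in place of $Z$.

**Lemma 4.** *If $r$ is $n$-admissible, $|k|\le n$ and $s\ge e^{-bn}r$, then*

$$H([X_k]_s\mid[X_0]_r)\le\mathbb E\sum_{i=1}^2\ln^+(\sigma_ir/s)+C,$$

*where $\sigma_1,\sigma_2$ are the singular values of $J_k$.*

*Proof.* Let $X'$ be a copy of the chain that is conditionally independent of $X$ given $[X_0]_r$ and starts in the same square. Adding $X'$ to the conditioning does not change the entropy. Apply Lemma 3 with $Y'=X_k'$ and

$$A=\big(1+(r/s)^2J_k'J_k'^T\big)^{1/2}.$$

Since $\|A^{-1}J_k'\|\le s/r$, (5.3) gives $\mathbb E|A^{-1}d_k|\le3s$. The determinant of $A$ supplies the stated sum. ∎

The upper bounds follow at once. By stationarity,

$$h(s)\le h(r)+H([X_n]_s\mid[X_0]_r).$$

Let $r$ be $n$-admissible, take $\lambda=\lambda_+$, and put $s=re^{-\Delta}$.

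If $\lambda\ge0$, choose $\Delta=(\lambda+g)n$. The sum in Lemma 4 is then

$$\Lambda_n+\Delta+(\lambda n-\Lambda_n)^+=D(\lambda)\Delta+(\Lambda_n-\lambda n)^+ .$$

If $\lambda<0$, choose $\Delta=|\lambda|n$. The sum is then at most $2(\Lambda_n-\lambda n)^+$. In both cases $\Delta\le bn$, and

$$h(re^{-\Delta})-h(r)\le D(\lambda_+)\Delta+2\eta_n(\lambda_+)+C .\tag{5.5}$$

By (5.2) we can fix $n$ so that the last two terms total less than $\delta\Delta$ for small $\hbar$. Add (5.5) over consecutive scales. The inadmissible scales and the last incomplete step cost a constant, by (5.1). This proves Theorem 2(a), and with it the upper bound in Theorem 1.

### B. The Entropy Supplied by Noise.

The noise accumulated in $n$ steps from $z$ has covariance $\hbar\Sigma_n(z)$ in the linear approximation, where

$$\Sigma_n(z)=\sum_{k=0}^{n-1}DF^{n-k}(F^kz)\,B(F^kz)^2\,DF^{n-k}(F^kz)^T .$$

**Lemma 5.** *If $M^n\epsilon\le1$ and $r\ge\epsilon$, then*

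$$\Big|H([X_n]_r\mid X_0)-\tfrac12\mathbb E\ln\det\big(1+(\epsilon/r)^2\Sigma_n(X_0)\big)\Big|\le C .$$

*Proof.* Put

$$Y=F^nX_0+\epsilon\sum_{k=0}^{n-1}DF^{n-k}(F^kX_0)\,B(F^kX_0)\,\xi_k .$$

Suppose that (4.4) holds and $|\xi_k|\le L$ at each of the $n$ steps. Then $|X_k-F^kX_0|\le C^k\epsilon L$, and Taylor's formula gives

$$|X_n-Y|\le C^n\epsilon^2L^2\le\epsilon ,$$

provided $M\ge C^2$ and $\hbar$ is small. The complementary event has probability $O(L\epsilon)$, while $\ln(1+|X_n-Y|/\epsilon)$ has mean square $O(L^2)$. Hence $\mathbb E\ln(1+|X_n-Y|/r)\le C$, and we may replace $X_n$ by $Y$.

Given $X_0$, the point $Y$ is Gaussian with covariance $\hbar\Sigma_n$. Lemma 3 with $A^2=1+(\epsilon/r)^2\Sigma_n$ gives the upper bound. For the lower bound, add to $Y$ an independent Gaussian of covariance $r^2$. This changes the cell entropy by at most $C$. The cell entropy of the sum is at least its differential entropy minus $2\ln r$, which gives the claim. ∎

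Now observe the chain every $n$ steps with resolution $r$, and let $\chi_n(r)$ be the entropy rate of the stationary sequence $([X_{jn}]_r)_j$. The rate is the entropy of one symbol given the whole past, so

$$H([X_0]_r,[X_n]_r)\ge h(r)+\chi_n(r).\tag{5.6}$$

Discarding observations and using the Markov property, we also have

$$m\chi_n(r)\ge\chi_{mn}(r)\ge H([X_{mn}]_r\mid X_0).$$

The first term of $\Sigma_n$ is at least $\kappa\,DF^n(DF^n)^T$. Lemma 5 and (5.4) therefore give

$$\chi_n(r)\ge\frac1m\big[\mathbb E\Lambda_{mn}-\ln(r/\epsilon)-C\big],\qquad r\ge\epsilon,\quad M^{mn}\epsilon\le1 .\tag{5.7}$$

This inequality takes the place of the SRB assumption.

### C. The Dimension Above the Cutoff.

A small cell at time zero nearly determines larger cells at an earlier and a later time. We use this to turn an entropy rate into a dimension.

Given $\lambda>0$ and a large $\Delta$, set

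$$n_+=\Big\lfloor\frac\Delta\lambda\Big\rfloor,\qquad n_-=\Big\lfloor\frac\Delta{\lambda+g}\Big\rfloor,\qquad n=n_++n_- .\tag{5.8}$$

Then $\lambda n=D(\lambda)\Delta+O(1)$. Let $s$ be $n$-admissible and put $r=se^\Delta$. Lemma 4 gives

$$H([X_{\pm n_\pm}]_r\mid[X_0]_s)\le\eta_{n_\pm}(\lambda)+C .$$

Here we used $\Delta\ge\lambda n_+$ and $\Delta\ge(\lambda+g)n_-$. In each direction the smaller singular value is below $e^\Delta$ and contributes nothing. On the other hand,

$$H([X_{-n_-}]_r,[X_{n_+}]_r)\le h(s)+\sum_\pm H([X_{\pm n_\pm}]_r\mid[X_0]_s).$$

Combining this with (5.6), we find

$$h(s)-h(se^\Delta)\ge\chi_n(se^\Delta)-\eta_{n_+}(\lambda)-\eta_{n_-}(\lambda)-C .\tag{5.9}$$

We can now prove the lower bound in Theorem 1. If $\lambda_-<0$, it is just (5.1). Two cases remain.

*The case $\lambda_->0$.* Take $\lambda=\lambda_-$, and fix $\Delta$ and $R$. In (5.7), let $\hbar\to0$ and then $m\to\infty$. This gives

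$$\liminf_{\hbar\to0}\ \inf_{\epsilon\le r\le R\epsilon}\chi_n(r)\ge n\bar\lambda .$$

By (5.2), the limit of $\eta_{n_+}+\eta_{n_-}$ as $\hbar\to0$ is $n(\bar\lambda-\lambda)+o(\Delta)$ for large $\Delta$. The right side of (5.9) is therefore at least

$$\lambda n-o(\Delta)=D(\lambda)\Delta-o(\Delta),$$

and the error does not depend on $R$. Given $\delta>0$, fix $\Delta$ so that the error is below $\delta\Delta$. Adding (5.9) over consecutive scales from $M^n\epsilon$ to $R\epsilon$, and using (5.1) at the ends, we obtain

$$\liminf_{\hbar\to0}\,[h(\epsilon)-h(R\epsilon)]\ge\big(D(\lambda_-)-\delta\big)\ln R-C_\delta .$$

This is the required bound.

*The case $\lambda_-=0$.* We first show that $\|\Sigma_n\|\to\infty$ in $\mu$-measure. Almost everywhere $\lambda_1\ge0>\lambda_2$, so Oseledets' theorem provides an invariant line field with exponent $\lambda_1$. Let $\psi$ be the logarithm of the stretching along this line. Then

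$$\mathrm{tr}\,\Sigma_n(F^{-n}y)\ge\kappa\sum_{k=1}^n\exp\Big(2\sum_{j=1}^k\psi(F^{-j}y)\Big).\tag{5.10}$$

Kesten [12] proved that the partial sums $S_k$ of a stationary sequence satisfy $\limsup S_k/k<0$ almost surely on the event $S_k\to-\infty$. The averages of $\psi$ tend to $\lambda_1\ge0$, so the terms in (5.10) do not tend to zero. The series therefore diverges almost everywhere, and the claim follows from the invariance of $\mu$.

Conditioning reduces entropy, so

$$h(\epsilon)-h(R\epsilon)\ge H([X_n]_\epsilon\mid[X_n]_{R\epsilon})-C\ge H([X_n]_\epsilon\mid X_0)-H([X_n]_{R\epsilon}\mid X_0)-C .$$

By Lemma 5, the last expression is at least

$$\tfrac12\,\mathbb E\ln\frac{1+\|\Sigma_n(X_0)\|}{1+R^{-2}\|\Sigma_n(X_0)\|}-C .$$

Letting $\hbar\to0$ and then $n\to\infty$ gives $\ln R-C$. Hence $D^-_{\rm qm}\ge1=D(0)$, and Theorem 1 is proved. ∎

### D. The Full Range of Scales.

The bound (5.7) weakens as the cells grow. For Theorem 2(b) we must show that the entropy rate survives coarse-graining. Set $c_0=1/\ln M$, assume (3.4), and abbreviate $D=D(\lambda)$.

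We first control the stretching. Subadditivity gives $\eta_n\le(n/n_0)\eta_{n_0}+bn_0$ for any fixed $n_0$. By (5.2), $\eta_n=o(L)$ uniformly for $n\le N$. By (3.4) and (5.4), $\mathbb E\Lambda_N\ge\lambda N-o(L)$, and so

$$\mathbb E\Lambda_n\ge\mathbb E\Lambda_N-\mathbb E\Lambda_{N-n}\ge\lambda n-o(L).$$

Together these give

$$\max_{n\le N}\mathbb E|\Lambda_n-\lambda n|=o(L).\tag{5.11}$$

**Lemma 6.** *If $2n\le N$, the scale $s$ is $2n$-admissible, and $s\le r\le se^{\lambda n}$, then $\chi_n(r)\ge\chi_n(s)-o(L)$, uniformly in $n$, $s$ and $r$.*

*Proof.* Let $W=([X_0]_s,[X_{2n}]_r)$. Apply the chain rule to the fine observations in order of time, given all the coarse ones. This shows that

$$\chi_n(s)\le\chi_n(r)+H([X_n]_s\mid W).$$

Let $X'$ be a conditionally independent copy of the chain with the same value of $W$. Then $|d_0|\le2s$ and $|d_{2n}|\le2r$. By (5.3),

$$d_n=J_n'd_0+u_1,\qquad d_{2n}=J_{2n}'d_0+u_2,\qquad\mathbb E|u_i|\le s .$$

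Factor $J_{2n}'=\tilde JJ_n'$, and put $\tilde\Lambda=\ln\|\tilde J\|$, which has the law of $\Lambda_n$.

Split $d_0$ along the right singular vectors of $J'_{2n}$. The component with the larger singular value has length at most $e^{-\Lambda'_{2n}}(2r+|u_2|)$. To the other component apply $J_n'=\tilde J^{-1}J'_{2n}$, noting that $\|\tilde J^{-1}\|=e^{\tilde\Lambda+gn}$. We find

$$|d_n|\le e^{\Lambda_n'-\Lambda_{2n}'}(2r+|u_2|)+2s\,e^{\tilde\Lambda-\Lambda'_{2n}-gn}+|u_1|\le e^\Theta\big(4s+|u_1|+|u_2|\big),$$

where

$$\Theta=|\Lambda_n'-\lambda n|+|\tilde\Lambda-\lambda n|+|\Lambda'_{2n}-2\lambda n| .$$

Lemma 3 with $A=1$ gives $H([X_n]_s\mid W)\le3\,\mathbb E\Theta+C$, which is $o(L)$ by (5.11). ∎

Fix a small $\theta>0$, put $\Delta=\theta L$, and define $n_\pm$ and $n$ by (5.8). From here on, constants may depend on $c$ and $\lambda$, but not on $\theta$.

Use (5.7) at the scale $s_0=M^{2n}\epsilon$ with $m=\lfloor N/n\rfloor$, so that $1/m\le C\theta$. With (5.11) this yields

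$$\chi_n(s_0)\ge(1-C\theta)\lambda n-o(L).$$

At most $C/\theta$ applications of Lemma 6 extend this bound to every scale between $s_0$ and $M^{-2n}$. In that range, each step (5.9) therefore gains at least $(1-C\theta)D\theta L-o(L)$. The range contains at least $(1-C\theta)/\theta$ steps. Hence

$$h(\epsilon)\ge(1-C\theta)DL-o(L).$$

Since $\theta$ is arbitrary, $h(\epsilon)\ge DL-o(L)$.

Finally, part (a) gives

$$h(\epsilon^\alpha)\le\alpha DL+o(L),\qquad h(\epsilon)-h(\epsilon^\alpha)\le(1-\alpha)DL+o(L).$$

Their left sides add up to $h(\epsilon)$, so both are equalities up to $o(L)$. This proves Theorem 2(b). ∎

Part (a) also bounds the von Neumann entropy. Suppose that $Q(U)\to1$ and $\langle x^2+p^2\rangle\le C$. By Lemma 3 with $A=1/\epsilon$, the part of $Q$ outside $U$ adds only $o(L)$ to the cell entropy. The von Neumann entropy is at most the Wehrl entropy [13], which is at most the entropy of $Q$ on cells of side $\epsilon$. Thus

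$$-\mathrm{tr}\,\rho_0\ln\rho_0\le\Big(\tfrac12D(\lambda_+)+o(1)\Big)\ln\frac1\hbar .\tag{5.12}$$

## VI. OTHER WORK ON NOISY AND QUANTUM ATTRACTORS

Quantum strange attractors were studied by Graham [1] and by Dittrich and Graham [2]; a recent review is [14]. Hänggi, Kohler and Dittrich [15] used the Wehrl entropy to measure their extent. Griffith, Rufo, Chesi and Ribeiro [16] found numerically, for a Bose–Hubbard trimer, that the steady-state entropy scales with an effective dimension of the Husimi distribution. We know of no earlier proof of a dimension formula for the Duffing steady state.

The approximation of Lindblad evolution by Gaussians with locally linear dynamics is due, in rigorous form, to Hernández, Ranard and Riedel [4]. Related correspondence theorems are in [5–7]. With diffusion of order $\hbar$, the trace-norm estimates of [4,6] reach times of order $\hbar^{-1/2}$. Section IV applies the Gaussian idea to observables for a single step. The positivity argument in Lemma 1 is the one known for linear systems [17].

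On the classical side, the upper bound (5.5) is an entropy version of the covering arguments of Douady and Oesterlé [18] and Ledrappier [19]. The use of past and future observations in (5.9) follows Young [9], who proved that an ergodic hyperbolic measure on a surface, of entropy $h_\mu$, has dimension $h_\mu(1/\lambda_1+1/|\lambda_2|)$. For $\lambda_1>0$ this is the Kaplan–Yorke value exactly when $\mu$ is SRB. Kifer [20] recovered dynamical entropy from small random perturbations, and Lemma 6 is modelled on Bowen's entropy expansiveness [21].

Ott, Yorke and Yorke [22] conjectured that the volume of a noisy attractor scales with the noise level through the dimension of the attractor, and verified this in several cases. Theorem 2(b) is an entropy law of that kind. Ledrappier and Young [23] proved the Kaplan–Yorke formula for sufficiently random diffeomorphisms. Their theorem concerns a fixed noise level, the measure conditioned on the noise history, and arbitrarily small scales. A density matrix averages over that history, and its Husimi distribution is smooth at small scales, so their theorem does not address it.

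One might hope to identify $\mu$ first and then apply Young's formula. Cowieson and Young [24] give conditions under which zero-noise limits are SRB measures. Burguet [25] shows that a smooth surface diffeomorphism has an SRB measure whenever the exponent is positive on a set of positive area. Neither result identifies the limit of the quantum state.

Theorem 1 does not need this identification. Nor is it a statement about the dimension of $\mu$. Should $\mu$ be concentrated on a saddle orbit, its own dimension would be zero, and yet the quantum dimension would be $1+\lambda_1/|\lambda_2|$.

## VII. CONCLUSIONS

The information dimension of the quantum Duffing attractor, measured just above the Planck scale, is the Kaplan–Yorke dimension of its classical limit whenever that limit has a single top exponent. It is then $0$ for a negative exponent, $1$ for a zero exponent, and strictly between $1$ and $2$ for a positive one.

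In the last two cases the formula can be inverted:

$$\lambda_1=g\,\frac{D_{\rm qm}-1}{2-D_{\rm qm}},\qquad\lambda_2=-\frac g{2-D_{\rm qm}} .$$

Both exponents can thus be read from the damping and the Husimi distribution at one phase of the drive. This gives the lower exponent a quantum meaning, as Brun had asked.

Several questions remain. We have not proved that $\lambda_1>0$ at any particular parameter value. The extension of the formula from the cutoff to all larger scales requires (3.4), which we have not verified for a specific chaotic attractor. When $\mu$ mixes different exponents within one trapping region, we obtain only the two bounds of Theorem 1. Finally, with more degrees of freedom there are several contracting directions, and the entropy rate alone no longer determines the dimension.
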